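\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}

\title[Symmetrization and $k$-plane transforms]{Symmetrization of $k$-plane transforms and the Baernstein--Loss conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The best constant conjectured by Baernstein and Loss for the $k$-plane transform from $L^p(\R^d)$ to $L^q$ is established for every integer $q\le d+1$ and for every real $q$ with $2^{k+1}-1\le q\le d+1$. For symmetric decreasing functions the conjecture is proved for all exponents. The proofs combine an extension of the Brascamp--Lieb--Luttinger inequality to real powers with a pair of conditional expectation identities satisfied by the maximizers.
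\end{abstract}

\maketitle

\section{Introduction}

Let $1\le k\le d-1$, and let $dE$ be the rotation invariant probability measure on the set of $k$-dimensional subspaces $E$ of $\R^d$. The \emph{$k$-plane transform} of a function $f$ on $\R^d$, and its $L^q$ norm, are
\[
Tf(E,y)=\int_E f(y+x)\,dx\quad (y\in E^\perp),\qquad
\|Tf\|_q^q=\int\!\!\int_{E^\perp}|Tf(E,y)|^q\,dy\,dE .
\]
This is the X-ray transform when $k=1$ and the Radon transform when $k=d-1$. If $f$ is a probability density, the functions $Tf(E,\cdot)$ are its marginals. Given $1<q<\infty$, we always define $p$ by
\[
\frac dp=k+\frac{d-k}{q}.
\]
Following work of Oberlin and Stein \cite{OS} and Drury \cite{Drury}, Christ \cite{Christ1} proved that
\begin{equation}\label{bounded}
\|Tf\|_q\le C\,\|f\|_p\qquad\text{for } 1<q\le d+1 .
\end{equation}

In 1997 Baernstein and Loss \cite{BL} conjectured that, throughout this range, the best constant in \eqref{bounded} is attained by
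\[
f_0(x)=(1+|x|^2)^{-\frac{d-k}{2(p-1)}}.
\]
The conjecture would follow from two statements which also go back to \cite{BL}. The first is that $f_0$ is extremal among symmetric decreasing functions. The second is that
\begin{equation}\label{rearr}
\|Tf\|_q\le\|Tf^*\|_q ,
\end{equation}
where $f^*$ is the symmetric decreasing rearrangement of $f\geq 0$.

To our knowledge, the conjecture has been proved in three cases. For $q=2$ it is a case of Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Lieb}. For $q=d+1$ it is due to Christ \cite{Christ2} when $k=d-1$ and to Drouot \cite{Drouot} for all $k$; see Flock \cite{Flock} for uniqueness. These results depend on an additional symmetry, conformal in one case and projective in the other. For $k=2$ and integer $q$ it was proved in \cite{BL}, where the radial problem reduces to an inequality of Bliss \cite{Bliss}. Inequality \eqref{rearr} was proved for integer $q$ in \cite{Christ1}. For related inequalities for indicator functions we refer to \cite{Gardner}.

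In this paper we prove the first statement for all $d$, $k$ and $q$, and the second for all real $q$ between $2^{k+1}-1$ and $d+1$. Our proof of the second resembles the argument by which Ba\~nuelos and M\'endez-Hern\'andez \cite{BM} symmetrize L\'evy processes. One approximates by finite sums, symmetrizes these by the method of Brascamp, Lieb and Luttinger \cite{BLL}, and passes to the limit.

Before stating the results we fix some notation. We write $|U|$ for the Lebesgue measure of $U$, $\I_U$ for its indicator function, and $U^*$ for the centered open ball of measure $|U|$. A measurable $f\ge0$ \emph{vanishes at infinity} if $|\{f>t\}|<\infty$ for all $t>0$, and then $f^*=\int_0^\infty \I_{\{f>t\}^*}\,dt$. Put
\begin{equation}\label{abc}
a=\frac k2,\qquad b=\frac{d-k}2,\qquad c=\frac{d}{2(q-1)} .
\end{equation}
In these terms $f_0(x)=(1+|x|^2)^{-(a+c)}$ and
\begin{equation}\label{pq}
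p=\frac{a+b+c}{a+c},\qquad q=\frac{a+b+c}{c}.
\end{equation}
Finally, let
\[
\cA=\left[\frac{\Gamma(c)^{b}\,\Gamma(a+b+c)^{a}}{\Gamma(a+c)^{a+b}}\right]^{\frac1{a+b+c}} .
\]
Our two main results are as follows.

\begin{theorem}\label{main}
Let $1\le k\le d-1$ and $1<q\le d+1$. Suppose that $q$ is an integer or that $q\ge 2^{k+1}-1$. Then \eqref{rearr} holds for all nonnegative $f\in L^p(\R^d)$, and
\begin{equation}\label{sharp}
\|Tf\|_q\le \cA\,\|f\|_p
\end{equation}
for all $f\in L^p(\R^d)$. Equality holds in \eqref{sharp} for $f=f_0$.
\end{theorem}

For the X-ray transform this covers $q=2$ and the whole interval $3\le q\le d+1$. For symmetric decreasing functions no condition on $q$ is needed.

\begin{theorem}\label{radial}
Let $1\le k\le d-1$ and $1<q<\infty$. Then \eqref{sharp} holds for every symmetric decreasing $f\in L^p(\R^d)$. Equality holds if and only if $f$ is a multiple of $(\alpha+|x|^2)^{-(a+c)}$ for some $\alpha>0$.
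\end{theorem}

\begin{remark}
We do not prove the conjecture for general $f$ when $q$ is a noninteger smaller than $2^{k+1}-1$. For those exponents Theorem \ref{radial} reduces it to \eqref{rearr}.
\end{remark}

The one-dimensional inequality of Brascamp, Lieb and Luttinger \cite{BLL} states that
\begin{equation}\label{bll}
\int_{\R^n}\prod_{i=1}^N f_i(v_i\cdot w)\,dw\le\int_{\R^n}\prod_{i=1}^N f_i^*(v_i\cdot w)\,dw
\end{equation}
for nonzero $v_i\in\R^n$ and nonnegative $f_i$ on $\R$ vanishing at infinity. It can be applied term by term to a power series with nonnegative coefficients. This is how it enters in \cite{BM}, through the expansion of a compound Poisson law, and it is why $q$ is an integer in \cite{Christ1}. A noninteger power has no such expansion. We show that finitely many sign conditions suffice, their number being independent of $N$.

\begin{theorem}\label{realbll}
Let $\Phi:[0,\infty)\to[0,\infty)$ be continuous, and smooth on $(0,\infty)$ with $\Phi^{(j)}\ge0$ for $1\le j\le 2^n$. Let $K\subset\R^n$ be convex with $K=-K$. Then for all nonzero $v_1,\dots,v_N\in\R^n$ and all nonnegative $f_1,\dots,f_N$ on $\R$ vanishing at infinity,
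\begin{equation}\label{realineq}
\int_K\Phi\Big(\sum_{i=1}^N f_i(v_i\cdot w)\Big)dw\le\int_K\Phi\Big(\sum_{i=1}^N f_i^*(v_i\cdot w)\Big)dw .
\end{equation}
In particular this holds for $\Phi(t)=t^q$ if $q$ is a positive integer or $q\ge 2^n-1$.
\end{theorem}

For $n=1$ this belongs to the classical theory of supermodular integrands; see \cite{BH} and the references there. For $n\ge2$ convexity of $\Phi$ is not enough (Remark \ref{three}).

We prove Theorem \ref{realbll} in \S2. The radial problem is solved in \S3, which is independent of \S2. The two are combined in \S4 to give Theorem \ref{main}. In \S5 we draw consequences for fractional integrals and for L\'evy processes. Three auxiliary facts are collected in an appendix, \S6.

\section{Symmetrization of finite sums}

The basic case of Theorem \ref{realbll} is that in which each $f_i$ is a multiple of the indicator function of an interval. The integral is then a combination of volumes of polytopes, with coefficients of both signs. We will express each volume through linear programs in $2^n$ variables and group the terms according to the optimal vertex.

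Let $\tau=(\tau_1,\dots,\tau_n)\in(0,\infty)^n$. A \emph{$\tau$-frame} is a family of points $w_\varepsilon\in\R^n$, $\varepsilon\in\{-1,1\}^n$, whose coordinates have the form
\[
(w_\varepsilon)_j=z(\varepsilon_1,\dots,\varepsilon_{j-1})+\varepsilon_j\tau_j,\qquad 1\le j\le n .
\]
The $1+2+\dots+2^{n-1}$ real numbers $z(\cdot)$ are arbitrary, and we regard them as a vector $z\in\R^{2^n-1}$. Each $w_\varepsilon=w_\varepsilon(z)$ is an affine function of $z$. If $(w_\varepsilon)$ is a $\tau$-frame, then so is $(-w_{-\varepsilon})$.

\begin{lemma}\label{volume}
For every compact convex set $P\subset\R^n$,
\[
|P|=2^n\,\big|\{\tau\in(0,\infty)^n: P\text{ contains a $\tau$-frame}\}\big| .
\]
\end{lemma}

\begin{proof}
By compactness the set on the right is closed in $(0,\infty)^n$. The case $n=1$ is clear. For $n\ge2$, let $P^{\tau_n}$ be the set of $w'\in\R^{n-1}$ such that $\{s:(w',s)\in P\}$ has length at least $2\tau_n$. It is compact and convex, and
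\[
|P|=2\int_0^\infty|P^{\tau_n}|\,d\tau_n .
\]
The numbers $z(\varepsilon_1,\dots,\varepsilon_{n-1})$ can be chosen independently of one another. Hence $P$ contains a $\tau$-frame if and only if $P^{\tau_n}$ contains a $(\tau_1,\dots,\tau_{n-1})$-frame. The lemma follows by induction.
\end{proof}

The partition used in the next proof is a standard device in the study of random linear programs; see \cite{GW}.

\begin{lemma}\label{lp}
Let $J$ be a finite set, and let $\lambda$ be a real function on its subsets such that
\begin{equation}\label{intervals}
\sum_{A:\ I\subset A\subset S}\lambda(A)\ge0\qquad\text{whenever } I\subset S\subset J\text{ and }\#I\le r .
\end{equation}
Let $Q$ and $Q_i$, $i\in J$, be closed convex polyhedra in $\R^r$, with $Q$ bounded. Let $\ell(A)$ be the maximum of the first coordinate on $Q(A)=Q\cap\bigcap_{i\in A}Q_i$, with $\ell(A)=-\infty$ if this set is empty. Then
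\[
t\longmapsto\sum_{A:\ \ell(A)\ge t}\lambda(A)
\]
is nonincreasing on $\R$.
\end{lemma}

\begin{proof}
Fix $s<t$. Describe each polyhedron by its own finite list of inequalities $\xi\cdot x\le\beta$, and increase every $\beta$ slightly. The set $Q$ remains bounded. By compactness, sufficiently small increments do not change which sets $A$ satisfy $\ell(A)\ge s$, nor which satisfy $\ell(A)\ge t$. Any $r+1$ of the vectors $\xi$ are linearly dependent. So, by choosing the increments outside finitely many hyperplanes, we may assume that at each point of $\R^r$ at most $r$ of all these inequalities are equalities.

If $Q(A)$ is nonempty, let $x(A)$ be its lexicographically largest point. This is a vertex of $Q(A)$ with first coordinate $\ell(A)$. Fix a point $x=x(A_0)$. Let $S=\{i:x\in Q_i\}$, and let $I$ be the set of $i$ for which some inequality of $Q_i$ is an equality at $x$. Then $\#I\le r$. We claim that
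\[
\{A: x(A)=x\}=\{A: I\subset A\subset S\}.
\]
Suppose $x(A)=x$. Then $A\subset S$. Since $x$ is a vertex, at least $r$ of the inequalities defining $Q(A)$ are equalities at $x$. There can be no other equalities at $x$, so $I\subset A$. Conversely, suppose $I\subset A\subset S$. Then $Q(A)$ and $Q(A_0)$ coincide near $x$. Thus $x$ is a local lexicographic maximum of the convex set $Q(A)$, and hence the global one. This proves the claim.

It follows that $\{A:s\le\ell(A)<t\}$ is a disjoint union of families of the form appearing in \eqref{intervals}. The sum of $\lambda$ over it is therefore nonnegative.
\end{proof}

\begin{proposition}\label{slide}
Let $\Phi$ and $v_i$ be as in Theorem \ref{realbll}, and let $K=-K$ be a compact convex polytope. Let $m_i,r_i>0$ and $u_i\in\R$. Then
\[
\Theta(t)=\int_K\Phi\Big(\sum_{i=1}^N m_i\,\I_{[tu_i-r_i,\,tu_i+r_i]}(v_i\cdot w)\Big)dw
\]
is nonincreasing on $[0,1]$.
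\end{proposition}

\begin{proof}
For $A\subset J=\{1,\dots,N\}$ put $m(A)=\sum_{i\in A}m_i$ and
\[
\lambda(A)=\sum_{B\subset A}(-1)^{\#(A\setminus B)}\,\Phi(m(B)).
\]
M\"obius inversion gives $\Phi(m(S))=\sum_{A\subset S}\lambda(A)$. Consequently, for $I\subset S$,
\[
\sum_{A:\ I\subset A\subset S}\lambda(A)=\sum_{B\subset I}(-1)^{\#(I\setminus B)}\,\Phi\big(m(S\setminus I)+m(B)\big).
\]
The right side is an iterated difference of $\Phi$ of order $\#I$, with the positive steps $m_i$, $i\in I$. Hence \eqref{intervals} holds with $r=2^n$.

Let $P_A(t)=\{w\in K:|v_i\cdot w-tu_i|\le r_i\text{ for all }i\in A\}$. Applying the inversion formula at each point $w$, we get
\[
\Theta(t)=\sum_{A\subset J}\lambda(A)\,|P_A(t)| .
\]
Fix $\tau$, and define polyhedra in $\R\times\R^{2^n-1}=\R^r$ by
\begin{align*}
Q&=\{(t,z):|t|\le1,\ w_\varepsilon(z)\in K\text{ for all }\varepsilon\},\\
Q_i&=\{(t,z):|v_i\cdot w_\varepsilon(z)-tu_i|\le r_i\text{ for all }\varepsilon\}.
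\end{align*}
The first is bounded. Let $\ell_\tau(A)$ be the corresponding maximum from Lemma \ref{lp}.

The set of $t\in[-1,1]$ for which $P_A(t)$ contains a $\tau$-frame is the projection of $Q(A)$ on the first coordinate, so it is empty or a compact interval. It is symmetric about $0$, because $P_A(-t)=-P_A(t)$. Thus, for $0\le t\le1$, the set $P_A(t)$ contains a $\tau$-frame exactly when $\ell_\tau(A)\ge t$. By Lemma \ref{volume},
\[
\Theta(t)=2^n\int_{(0,\infty)^n}\ \sum_{A:\ \ell_\tau(A)\ge t}\lambda(A)\ d\tau .
\]
The integrand is nonincreasing in $t$ by Lemma \ref{lp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realbll}]
We may assume that $K$ has interior points. Its interior is an increasing union of symmetric polytopes, so we may assume that $K$ is a polytope.

Suppose first that $f_i=m_i\I_{U_i}$, where $U_i$ is a finite union of disjoint compact intervals of positive length. We use the sliding argument of \cite{BLL}. Regard every interval as a separate term, multiply all the centers by $t$, and let $t$ decrease from $1$. By Proposition \ref{slide} the integral does not decrease. As soon as two intervals of the same $U_i$ touch, merge them and start again. After finitely many merges every $U_i$ is a single interval, and a last slide takes it to $U_i^*$, up to endpoints. This proves \eqref{realineq} in this case.

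A nonnegative step function equals $\sum_l m_l\I_{U_l}$ almost everywhere, for nested sets $U_l$ of this kind, and its rearrangement is $\sum_l m_l\I_{U_l^*}$. Since the $v_i$ may be repeated, \eqref{realineq} holds for step functions.

If the $f_i$ are bounded with bounded support, approximate them in $L^1$ by uniformly bounded nonnegative step functions. By Proposition \ref{facts}(i) the rearrangements also converge in $L^1$. Along a subsequence both converge almost everywhere, and since $v_i\ne0$, dominated convergence applies. In general, apply this to $\min(f_i,m)\I_{[-m,m]}$, whose rearrangement is at most $f_i^*$, and let $m\to\infty$.
\end{proof}

\begin{remark}\label{three}
Inequality \eqref{realineq} fails for $n=2$ and $\Phi(t)=t^q$ with $1<q<2$. Take $K=[-5,5]^2$ and the indicators of the strips $|w_1+w_2|\le1$, $|w_1-w_2|\le1$ and $|w_2-3|\le1$. Centering the third strip does not change the areas, within $K$, of the strips or of their pairwise intersections. It creates a triple intersection of positive area, whose coefficient $\lambda(\{1,2,3\})=3^q-3\cdot2^q+3$ is negative.
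\end{remark}

\section{Symmetric decreasing functions: Proof of Theorem \ref{radial}}

In this section $a,b,c$ are arbitrary positive numbers, and $p<q$ are given by \eqref{pq}. We write $p',q'$ for the conjugate exponents. With $\gamma=a+c$ we have
\begin{equation}\label{relations}
\gamma(p-1)=b,\qquad c(q-1)=a+b,\qquad \kappa:=\frac{a+b}p=a+\frac bq .
\end{equation}
On $(0,\infty)$ consider the measures $d\mu=s^{a+b-1}ds$ and $d\nu=\sigma^{b-1}d\sigma$, and the operators
\begin{align*}
W\varphi(\sigma)&=\int_\sigma^\infty\varphi(s)(s-\sigma)^{a-1}ds=\int_0^\infty\varphi(\sigma+u)\,u^{a-1}du,\\
Vg(s)&=\int_0^1g(s\theta)\,\theta^{b-1}(1-\theta)^{a-1}d\theta .
\end{align*}
For nonnegative functions, $\int g\,W\varphi\,d\nu=\int\varphi\,Vg\,d\mu$. Both operators preserve the class of nonnegative nonincreasing functions. Let $\cD$ be the set of such functions in $L^p(\mu)$, and put
\[
L=\sup\big\{\|W\varphi\|_{L^q(\nu)}:\varphi\in\cD,\ \|\varphi\|_{L^p(\mu)}=1\big\}.
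\]
Both norms are invariant under the dilations $\varphi\mapsto\rho^\kappa\varphi(\rho\,\cdot)$. Every $\varphi\in\cD$ of norm one satisfies
\begin{equation}\label{decay}
\varphi(s)\le(a+b)^{1/p}s^{-\kappa},\qquad\text{and hence}\qquad W\varphi(\sigma)\le C\sigma^{-b/q}.
\end{equation}
By Proposition \ref{exist}, $L$ is finite and is attained.

\begin{theorem}\label{oned}
The maximizers for $L$ are exactly the normalized multiples of $(\alpha+s)^{-\gamma}$, $\alpha>0$.
\end{theorem}

\begin{proof}
These functions are dilates of one another, so it suffices to show that any maximizer $\varphi$ is one of them.

\emph{Step 1. The Euler--Lagrange equation.} For every nonincreasing $g\ge0$,
\begin{equation}\label{dual}
\|Vg\|_{L^{p'}(\mu)}\le L\,\|g\|_{L^{q'}(\nu)} .
\end{equation}
Indeed, let $h_m=\min(Vg,m)\I_{(0,m)}$. Then $h_m^{p'-1}\in\cD$, so
\[
\int h_m^{p'}d\mu\le\int g\,W(h_m^{p'-1})\,d\nu\le L\,\|g\|_{L^{q'}(\nu)}\|h_m\|_{L^{p'}(\mu)}^{p'-1},
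\]
and we let $m\to\infty$.

Now put
\[
F=W\varphi,\qquad g=F^{q-1},\qquad h=Vg .
\]
Then $\int\varphi h\,d\mu=L^q$, while $\|h\|_{L^{p'}(\mu)}\le L^q$ by \eqref{dual}. The case of equality in H\"older's inequality gives
\begin{equation}\label{EL}
h=L^q\varphi^{p-1}
\end{equation}
almost everywhere. We modify $\varphi$ on a null set so that \eqref{EL} holds everywhere. Since $g>0$ near $0$, the function $h$ is positive everywhere. Hence so are $\varphi$, $F$ and $g$. By \eqref{decay} all four tend to $0$ at infinity.

\emph{Step 2. Derivatives.} Let $\eta$ be the positive measure with $\varphi(s)=\eta((s,\infty))$ almost everywhere. Its support is unbounded. By Tonelli's theorem,
\[
F(\sigma)=\frac1a\int_{(\sigma,\infty)}(s-\sigma)^a\,\eta(ds)=\int_\sigma^\infty\!\!\int_{(u,\infty)}(s-u)^{a-1}\eta(ds)\,du .
\]
So $F$ is locally absolutely continuous with $F'<0$ almost everywhere, and the same is true of $g$. Tonelli's theorem also gives
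\[
h(s)=\int_s^\infty\!\!\int_0^1|g'(u\theta)|\,\theta^{b}(1-\theta)^{a-1}d\theta\,du .
\]
Thus the same is true of $h$, and by \eqref{EL} of $\varphi$. In particular $\eta(ds)=|\varphi'(s)|\,ds$. For almost every $\sigma$ and $s$ we therefore have
\begin{gather}
\int_\sigma^\infty|\varphi'(s)|(s-\sigma)^{a-1}ds=|F'(\sigma)|,\qquad
\int_\sigma^\infty|\varphi'(s)|(s-\sigma)^{a}ds=aF(\sigma),\label{id1}\\
\int_0^s|g'(\sigma)|\,\sigma^b(s-\sigma)^{a-1}d\sigma=s^{a+b}|h'(s)| .\label{id2}
\end{gather}
By \eqref{decay}, $\sigma^bg(\sigma)\to0$ as $\sigma\to0$. An integration by parts then gives
\begin{equation}\label{id3}
\int_0^s|g'(\sigma)|\,\sigma^b(s-\sigma)^{a}d\sigma
=b\,s^{a+b}h(s)-(a+b)\int_0^sg(\sigma)\,\sigma^b(s-\sigma)^{a-1}d\sigma .
\end{equation}

\emph{Step 3. Two conditional expectations.} On $\{0<\sigma<s\}$ consider the measure
\[
d\Lambda=|\varphi'(s)|\,|g'(\sigma)|\,\sigma^b(s-\sigma)^{a-1}\,d\sigma\,ds .
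\]
We do not assume that it is finite. By \eqref{id1} and \eqref{id2} its marginal densities are finite and positive almost everywhere. So the conditional laws of $s$ given $\sigma$, and of $\sigma$ given $s$, are probability measures. They are equivalent to Lebesgue measure on $(\sigma,\infty)$ and on $(0,s)$, respectively.

Define
\[
X(s)=\frac{\gamma\varphi(s)}{|\varphi'(s)|}-s=\frac{b\,h(s)}{|h'(s)|}-s,\qquad
Y(\sigma)=\frac{cF(\sigma)}{|F'(\sigma)|}-\sigma=\frac{(a+b)g(\sigma)}{|g'(\sigma)|}-\sigma .
\]
In each case the two expressions agree, by \eqref{relations}, \eqref{EL} and $g=F^{q-1}$. Writing $s=\sigma+(s-\sigma)$ and using \eqref{id1}, we find
\[
\int_\sigma^\infty X(s)\,|\varphi'(s)|(s-\sigma)^{a-1}ds=\gamma F(\sigma)-\sigma|F'(\sigma)|-aF(\sigma)=Y(\sigma)\,|F'(\sigma)| .
\]
Writing $\sigma=s-(s-\sigma)$ and using \eqref{id2} and \eqref{id3}, we find
\begin{align*}
\int_0^sY(\sigma)\,|g'(\sigma)|\,\sigma^b(s-\sigma)^{a-1}d\sigma
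&=b\,s^{a+b}h(s)-s^{a+b+1}|h'(s)|\\
&=X(s)\,s^{a+b}|h'(s)| .
\end{align*}
All these integrals converge absolutely, for almost every $\sigma$ and $s$. In other words,
\begin{equation}\label{mart}
\mathbb E_\Lambda[X\mid\sigma]=Y,\qquad \mathbb E_\Lambda[Y\mid s]=X .
\end{equation}

\emph{Step 4. Conclusion.} It is classical that integrable random variables satisfying \eqref{mart} are equal. We adapt the proof of this fact, using only positive parts. By \eqref{id2} and \eqref{EL},
\[
\int X_+\,d\Lambda\le\gamma\int_0^\infty\varphi\,|h'|\,s^{a+b}ds
=\frac{\gamma L^q}{p'}\int_0^\infty|(\varphi^p)'|\,s^{a+b}ds=\frac{\gamma L^q(a+b)}{p'}<\infty .
\]
Fix $t\ge0$. Jensen's inequality and \eqref{mart} give
\[
\int(Y-t)_+\,d\Lambda\le\int(X-t)_+\,d\Lambda\le\int(Y-t)_+\,d\Lambda ,
\]
and the middle term is finite. Hence, for almost every $\sigma$,
\[
\mathbb E_\Lambda[(X-t)_+\mid\sigma]=\big(\mathbb E_\Lambda[X-t\mid\sigma]\big)_+ .
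\]
This means that $X-t$ does not take both signs on sets of positive measure in $(\sigma,\infty)$. Letting $\sigma\to0$, we conclude that for each $t\ge0$ either $X\ge t$ almost everywhere or $X\le t$ almost everywhere.

If $X\le0$ almost everywhere, then $s^\gamma\varphi(s)$ is nonincreasing, so $\varphi(s)\ge\varphi(1)s^{-\gamma}$ on $(0,1)$. Since $\gamma p>a+b$, this contradicts $\varphi\in L^p(\mu)$. Thus $\alpha=\operatorname{ess\,sup}X>0$. For every $t\in[0,\alpha)$ we must then have $X\ge t$ almost everywhere. It follows that $\alpha<\infty$ and $X=\alpha$ almost everywhere. That is, $(\alpha+s)\varphi'=-\gamma\varphi$, and $\varphi$ is a multiple of $(\alpha+s)^{-\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
Let $a,b,c$ be given by \eqref{abc}, and let $f(x)=\varphi(|x|^2)$. In polar coordinates,
\[
Tf(E,y)=\frac{\pi^a}{\Gamma(a)}\,W\varphi(|y|^2),
\]
and $\|f\|_p$ and $\|Tf\|_q$ are fixed multiples of $\|\varphi\|_{L^p(\mu)}$ and $\|W\varphi\|_{L^q(\nu)}$. By Theorem \ref{oned}, it remains only to compute the ratio for $f_0$. We use
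\[
\int_{\R^j}(1+|x|^2)^{-\beta}dx=\pi^{j/2}\,\frac{\Gamma(\beta-j/2)}{\Gamma(\beta)},\qquad\beta>j/2 .
\]
This gives $Tf_0=\pi^a\,\Gamma(c)\,\Gamma(a+c)^{-1}(1+|y|^2)^{-c}$, and then
\[
\|Tf_0\|_q=\frac{\pi^a\Gamma(c)}{\Gamma(a+c)}\left(\frac{\pi^b\,\Gamma(a+c)}{\Gamma(a+b+c)}\right)^{1/q},\qquad
\|f_0\|_p=\left(\frac{\pi^{a+b}\,\Gamma(c)}{\Gamma(a+b+c)}\right)^{1/p}.
\]
By \eqref{pq} and \eqref{relations}, the quotient is $\cA$.
\end{proof}

\section{Symmetrization of $k$-plane transforms: Proof of Theorem \ref{main}}

For $f\ge0$ on $\R^d=\R^{d-1}\times\R$, let $\cS f$ be its Steiner symmetrization in the last variable, $\cS f(x',\cdot)=f(x',\cdot)^*$. The main step is to show that, for $q$ as in Theorem \ref{main},
\begin{equation}\label{steiner}
\|Tf\|_q\le\|T\cS f\|_q .
\end{equation}
Suppose first that $f$ is a finite nonnegative combination of indicators of half-open dyadic cubes. Then both $f$ and $\cS f$ are finite combinations of indicators of bounded boxes.

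By Proposition \ref{chart}, $\|Tf\|_q^q$ is a constant multiple of
\begin{equation}\label{graphs}
\iint\Big(\int_{\R^k}f(x,Mx+\beta)\,dx\Big)^q\det(I+M^{\mathsf T}M)^{\frac{q-d-1}2}\,d\beta\,dM ,
\end{equation}
where $M$ ranges over the $(d-k)\times k$ matrices and $\beta$ over $\R^{d-k}$. Fix the first $d-k-1$ rows $M',\beta'$ of $M,\beta$; there are none if $k=d-1$. Denote the last rows by $w=(\xi,\zeta)\in\R^k\times\R$. Put
\[
\psi_x(s)=f(x,M'x+\beta',s),\qquad v_x=(x,1)\in\R^{k+1}.
\]
The inner integral in \eqref{graphs}, and the corresponding one for $\cS f$, are
\[
H(w)=\int_{\R^k}\psi_x(v_x\cdot w)\,dx,\qquad \widetilde H(w)=\int_{\R^k}\psi_x^*(v_x\cdot w)\,dx .
\]

Let $K\subset\R^{k+1}$ be bounded, convex and symmetric, and let $0<\delta\le1$. Only finitely many of the functions $\psi_x$, $x\in\delta\mathbb Z^k$, are nonzero. Theorem \ref{realbll}, with $n=k+1$ and $\Phi(t)=t^q$, gives
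\[
\int_K\Big(\delta^k\sum_{x\in\delta\mathbb Z^k}\psi_x(v_x\cdot w)\Big)^qdw\le
\int_K\Big(\delta^k\sum_{x\in\delta\mathbb Z^k}\psi_x^*(v_x\cdot w)\Big)^qdw .
\]
For each $w$, the summands, as functions of $x$, are finite combinations of indicators of bounded convex sets. Hence the Riemann sums converge to $H(w)$ and $\widetilde H(w)$ as $\delta\to0$. They are bounded uniformly in $w$ and $\delta$. Therefore
\begin{equation}\label{onK}
\int_KH^q\,dw\le\int_K\widetilde H^q\,dw .
\end{equation}
By monotone convergence this also holds for unbounded $K$.

With $G=I+M'^{\mathsf T}M'$ we have
\[
\det(I+M^{\mathsf T}M)=(1+\xi\cdot G^{-1}\xi)\det G .
\]
Since $q\le d+1$, the superlevel sets of the weight in \eqref{graphs} are symmetric convex sets in the variable $w$. We integrate \eqref{onK} over these level sets, and then over $M'$ and $\beta'$. This proves \eqref{steiner} for our special $f$.

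Such functions are dense among the nonnegative functions in $L^p$. By \eqref{bounded} and Proposition \ref{facts}(i), both sides of \eqref{steiner} are continuous in $f\in L^p$. So \eqref{steiner} holds for all nonnegative $f\in L^p$, and by rotation invariance it holds for Steiner symmetrization in any direction. Proposition \ref{facts}(ii) and \eqref{bounded} now give \eqref{rearr}.

Finally, for any $f\in L^p(\R^d)$, inequality \eqref{rearr} and Theorem \ref{radial} yield
\[
\|Tf\|_q\le\big\|T|f|\big\|_q\le\big\|T|f|^*\big\|_q\le\cA\,\big\||f|^*\big\|_p=\cA\,\|f\|_p ,
\]
with equality throughout for $f=f_0$. \qed

\section{Some applications}

When $a\ge1$, the monotonicity assumption in \S3 can be removed. The result is a sharp inequality for fractional integrals, whose case $a=1$ is contained in \cite{Bliss}.

\begin{corollary}
Let $a\ge1$ and $b,c>0$, and let $p,q$ be given by \eqref{pq}. Then the norm of $W:L^p(\mu)\to L^q(\nu)$ is attained at $(1+s)^{-(a+c)}$. In particular, if $k\ge2$, then \eqref{sharp} holds for all radial $f\in L^p(\R^d)$ and all $1<q<\infty$.
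\end{corollary}

\begin{proof}
By monotone convergence it is enough to consider bounded $\varphi\ge0$ with bounded support. Then $F=W\varphi$ is in $L^q(\nu)$, and it is nonincreasing because $a\ge1$. By \eqref{dual},
\[
\|F\|_{L^q(\nu)}^q=\int\varphi\,V(F^{q-1})\,d\mu\le L\,\|\varphi\|_{L^p(\mu)}\|F\|_{L^q(\nu)}^{q-1}.
\]
So the norm of $W$ is $L$, and Theorem \ref{oned} applies.
\end{proof}

Next let $Z_t$ be a L\'evy process in $\R^d$ with Gaussian covariance matrix $\Sigma$ and L\'evy density $\phi$. Its symmetrization $Z^*_t$ is the L\'evy process with no drift, covariance matrix $(\det\Sigma)^{1/d}I$ and L\'evy density $\phi^*$. Suppose that both start at $0$ and have densities $\rho_t$ and $\tilde\rho_t$ for all $t>0$. Theorem 1.2 of \cite{BM} gives
\begin{equation}\label{conc}
\int_U\rho_t\,dx\le\int_{U^*}\tilde\rho_t\,dx
\end{equation}
for all Borel sets $U$ of finite measure. We can now compare the projections of the two processes.

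\begin{corollary}
Let $q$ be as in Theorem \ref{main}. Then $\|T\rho_t\|_q\le\|T\tilde\rho_t\|_q$ for all $t>0$.
\end{corollary}

\begin{proof}
Let $f=\min(\rho_t,m)\I_{\{|x|<m\}}$. By \eqref{conc}, $\int_Bf^*\le\int_B\tilde\rho_t$ for every centered ball $B$. Let $P_{E^\perp}$ be the orthogonal projection on $E^\perp$. The function
\[
u(x)=\int\big(Tf^*(E,P_{E^\perp}x)\big)^{q-1}dE
\]
is bounded and symmetric decreasing. Hence
\[
\|Tf^*\|_q^q=\int f^*u\,dx\le\int\tilde\rho_t\,u\,dx\le\|T\tilde\rho_t\|_q\,\|Tf^*\|_q^{q-1}.
\]
Together with \eqref{rearr} this gives $\|Tf\|_q\le\|T\tilde\rho_t\|_q$. Now let $m\to\infty$.
\end{proof}

\section{Appendix: Some auxiliary facts}

We first record two known properties of symmetrization. Part (i) follows from \cite[Theorem 3.5]{LL} and Fubini's theorem. For (ii) see \cite{Volcic}.

\begin{proposition}\label{facts}
Let $1\le p<\infty$, and let $f,g\in L^p(\R^d)$ be nonnegative.
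\begin{enumerate}
\item[(i)] $\|f^*-g^*\|_p\le\|f-g\|_p$ and $\|\cS f-\cS g\|_p\le\|f-g\|_p$.
\item[(ii)] There is a sequence of directions such that the successive Steiner symmetrizations of $f$ converge to $f^*$ in $L^p$.
\end{enumerate}
\end{proposition}

The next formula is also standard.

\begin{proposition}\label{chart}
For $f\ge0$, the quantity $\|Tf\|_q^q$ equals \eqref{graphs} times a positive constant depending only on $d$ and $k$.
\end{proposition}

\begin{proof}
A uniformly distributed subspace is the column span of a standard Gaussian $d\times k$ matrix. Let $N_1$ be its upper $k\times k$ block and $N_2$ the rest. The span is almost surely the graph of $M=N_2N_1^{-1}$. With $D=I+M^{\mathsf T}M$, the density of $M$ is proportional to
\[
\int e^{-\frac12\operatorname{tr}(N_1^{\mathsf T}DN_1)}\,|\det N_1|^{d-k}\,dN_1=C(\det D)^{-d/2}.
\]
On the plane $\{(x,Mx+\beta)\}$ the area element is $(\det D)^{1/2}dx$. Since $(x,\beta)\mapsto(x,Mx+\beta)$ preserves Lebesgue measure, $dy=(\det D)^{-1/2}d\beta$. Combining these three factors gives the weight in \eqref{graphs}.
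\end{proof}

Lastly, we prove the existence statement used in \S3, with the notation of that section. The argument follows Lieb \cite{Lieb}.

\begin{proposition}\label{exist}
The supremum $L$ is finite and is attained.
\end{proposition}

\begin{proof}
We write $\|\cdot\|_p$ and $\|\cdot\|_q$ for the norms in $L^p(\mu)$ and $L^q(\nu)$, and $[\varphi]=\sup_s s^\kappa|\varphi(s)|$. We have
\[
W\varphi(\sigma)=\sigma^a\int_1^\infty\varphi(\sigma\theta)(\theta-1)^{a-1}d\theta,\qquad \int_1^\infty\theta^{-\kappa}(\theta-1)^{a-1}d\theta<\infty .
\]
So Minkowski's inequality gives, for any measurable $\varphi$,
\begin{equation}\label{interp}
\|W\varphi\|_q\le C\Big(\int_0^\infty\big(s^\kappa|\varphi(s)|\big)^q\,\frac{ds}s\Big)^{1/q}\le C\,[\varphi]^{1-p/q}\|\varphi\|_p^{p/q}.
\end{equation}
By \eqref{decay}, $L<\infty$.

Let $\varphi_n\in\cD$ be a normalized maximizing sequence. By \eqref{interp}, $[\varphi_n]$ is bounded away from zero. After dilations we may thus assume that $\varphi_n(1)\ge\delta>0$. By Helly's selection theorem and \eqref{decay}, a subsequence converges pointwise to some $\varphi\in\cD$, with $\theta:=\|\varphi\|_p^p\in(0,1]$. By dominated convergence, $W\varphi_n\to W\varphi$ pointwise. The Brezis--Lieb lemma \cite{BrL} now gives
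\begin{equation}\label{BrL}
\|\varphi_n-\varphi\|_p^p\to1-\theta,\qquad\|W(\varphi_n-\varphi)\|_q^q\to L^q-\|W\varphi\|_q^q .
\end{equation}

The difference $\varphi_n-\varphi$ need not be monotone, but it is close to a monotone function. For $R>1$ put
\[
\psi_n=\varphi_n\I_{(0,1/R)}+\min(\varphi_n,\varphi_n(R))\in\cD,\qquad e_n=\varphi_n-\varphi-\psi_n .
\]
Then $[e_n]$ is bounded independently of $n$ and $R$. Also $\varphi_n\to\varphi$ boundedly on $[1/R,R]$, so
\[
\limsup_{n\to\infty}\|e_n\|_p\le\big\|\varphi\,\I_{(0,1/R)\cup(R,\infty)}\big\|_p+\varphi(R)\,\|\I_{(0,R)}\|_p .
\]
The right side tends to $0$ as $R\to\infty$, because $\varphi(R)^pR^{a+b}\le C\int_{R/2}^R\varphi^p\,d\mu$. We apply \eqref{interp} to $e_n$ and the definition of $L$ to $\psi_n$, and let $n\to\infty$ and then $R\to\infty$. This gives
\[
\lim_{n\to\infty}\|W(\varphi_n-\varphi)\|_q\le L(1-\theta)^{1/p}.
\]
By \eqref{BrL},
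\[
L^q\le\|W\varphi\|_q^q+L^q(1-\theta)^{q/p}\le L^q\big(\theta^{q/p}+(1-\theta)^{q/p}\big).
\]
Since $q>p$ and $\theta>0$, this forces $\theta=1$ and $\|W\varphi\|_q=L$.
\end{proof}

\end{document}
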